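# A Short Proof That Two Measures for Simply Typed λ-Terms Are Decreasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barenbaum and Sottile assigned to each simply typed λ-term a natural number, its $\mathcal W$-measure, and a nested multiset, its $\mathcal T^{\mathbf m}$-measure, and proved that every β-step decreases both. This paper gives a short, self-contained proof of the same result for the same measures. It uses no confluence, normalization or finite developments theorem, and no residuals or parallel reduction. The main tool is a relation called *padding*, which contracts a redex but may substitute an arbitrary term for the bound variable, provided that the true argument is memorized. Padding simulates reductions of lower degree one step for one step. This yields a single entry of the larger multiset that dominates the whole smaller one, so the copies of a redex never have to be counted.

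## 1 Introduction

The subject of this paper is **decreasing measures** for the simply typed λ-calculus (STLC). These are maps $\#$ from terms to a well-founded order with $\#(M)>\#(N)$ whenever $M\to_\beta N$. Any such map proves strong normalization. The classical examples, due to Gandy [5] and de Vrijer [11], interpret terms as increasing functionals.

A syntactic alternative starts from **redex degrees**, the degree of a redex being the height of the type of its abstraction. Turing noticed that a contraction only creates redexes of smaller degree (see [4]). This gives weak normalization, but it does not directly give a decreasing measure, because a contraction may also copy redexes of any degree.

Barenbaum and Sottile [1] obtained two decreasing measures from Turing's observation. They work in a **memory calculus** $\lambda^{\mathbf m}$, where each contraction keeps a copy of its argument. Their result, with the definitions recalled in Definitions 8 and 13 below, is the following.

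**Main theorem.** *If $M$ and $N$ are simply typed λ-terms and $M\to_\beta N$, then $\mathcal W(M)>\mathcal W(N)$ and $\mathcal T^{\mathbf m}(M)\succ\mathcal T^{\mathbf m}(N)$.*

Their proof for $\mathcal W$ rests on confluence and weak normalization of $\lambda^{\mathbf m}$, and on the commutation of reduction with the erasure of memorized terms. Their proof for $\mathcal T^{\mathbf m}$ is considerably harder. It constructs projections, liftings and postponements of reduction sequences. It then follows the copies of each redex through three simultaneous inductions, comprising thirteen statements. The authors count this machinery among the weaknesses of their approach [1, Section 6]. We know of no later proof for $\mathcal T^{\mathbf m}$.

**Contributions and structure of the paper.** We prove both halves of the theorem from the definitions. The only facts assumed are the elementary properties of substitution and the well-foundedness of the multiset order.

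In **Section 2** we recall the $\lambda^{\mathbf m}$-calculus and **introduce padding**. We also determine what happens to a step when all the redexes of one degree are contracted at both of its ends (Proposition 7).

In **Section 3** we deduce that **$\mathcal W$ is decreasing** (Theorem 9).

In **Section 4** we prove that **padding is a step-for-step simulation** (Proposition 12). This replaces both the projections and the postponements of [1].

In **Section 5** we prove that **$\mathcal T^{\mathbf m}$ is decreasing** (Theorem 16). The proof consists of two inductions on the degree, each of a single statement, and neither inspects the syntax of terms.

In **Section 6** we compare the argument with earlier work.

## 2 The $\lambda^{\mathbf m}$-calculus

This section presents the calculus, the **padding** relation (Definition 2), and the **simplification** operation (Definition 5). Apart from padding and some notation, the definitions come from [1].

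**Syntax and reduction.** Types are built from base types by $A\to B$. Base types have *height* $0$, and $\mathsf h(A\to B)=1+\max(\mathsf h(A),\mathsf h(B))$. Terms are given by
$$t,s ::= x^A \mid \lambda x^A.\,t \mid t\,s \mid t\{s\}.$$
The first three forms are typed as usual, à la Church. The *wrapper* $t\{s\}$ has the type of $t$, and its *memorized term* $s$ may have any type. The λ-terms $M,N,\dots$ are the terms without wrappers. The *weight* $\mathsf w(t)$ counts the wrappers of $t$.

All terms and substitutions are well typed, and terms are taken up to α-conversion. Substitution treats a wrapper like any other binary constructor. It preserves types, and $b[x:=a][y:=s]=b[y:=s][x:=a[y:=s]]$ when $x\ne y$ and $x$ is not free in $s$.

A *memory* is a possibly empty list $\mathtt L=\{s_1\}\dots\{s_n\}$. Every term is uniquely of the form $c\,\mathtt L$ where $c$, its *core*, is not a wrapper. An *$\mathbf m$-abstraction* is a term whose core is an abstraction, and its *degree* is the height of its type. A *redex of degree $d$*, or *$d$-redex*, is an application $f\,a$ where $f$ is an $\mathbf m$-abstraction of degree $d$. Thus $d\geq1$, and both $a$ and $f\,a$ have types of height less than $d$. We write $\mathsf{maxdeg}(t)$ for the largest degree of a redex in $t$, or $0$ if there is none.

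**Definition 1 (Reduction).** If $f=(\lambda x.\,b)\mathtt L$, the *contractum* of $f\,a$ is
$$f\bullet a \;:=\; b[x:=a]\{a\}\mathtt L .$$
The relation $\to_d$ is the closure under contexts of the rule $f\,a\to_d f\bullet a$, for $d$-redexes $f\,a$.

A *$d$-step* from $t$ is the contraction of one occurrence of a $d$-redex in $t$. Different occurrences give different steps, even if the targets coincide. A *$d$-sequence* is a finite, possibly empty, sequence of consecutive $d$-steps.

**Forgetful reduction and padding.** We use two further relations on terms.

**Definition 2.** *Forgetful reduction* $\rhd$ is the closure under contexts of the rule $t\{r\}\rhd t$. For $d\ge0$, *padding* $\hookrightarrow_d$ is the closure under contexts of the rules
$$\begin{array}{lrcll}
(\mathrm{P1}) & t &\hookrightarrow_d& t\{r\},\\[2pt]
(\mathrm{P2}) & (\lambda x.\,b)\mathtt L\;a &\hookrightarrow_d& b[x:=r]\{a\}\mathtt L &\text{if the redex has degree greater than } d.
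\end{array}$$
In both rules $r$ is arbitrary, subject to typing. In particular, (P2) does **not** require $r=a$.

Directly from the rules, we have
$$\text{if } u\rhd t, \text{ or } t\to_{d+1}u, \text{ or } t\hookrightarrow_{d+1}u, \text{ then } t\hookrightarrow_d u. \tag{1}$$
Moreover, a β-step $M=\mathtt C[(\lambda x.\,P)\,Q]\to_\beta \mathtt C[P[x:=Q]]=N$ that contracts a $d$-redex factors as
$$M\to_d s\rhd N,\qquad\text{where } s=\mathtt C[P[x:=Q]\{Q\}]. \tag{2}$$

Let $\leadsto$ be any of $\to_d$, $\rhd$ and $\hookrightarrow_d$. Then $\leadsto$ preserves types. It is also *stable under substitution*: $t\leadsto u$ implies $t[y:=s]\leadsto u[y:=s]$, by a step at the same position. Indeed, substituting in an instance of a rule gives an instance of the same rule. In particular,
$$(f\bullet a)[y:=s]=f[y:=s]\bullet a[y:=s]. \tag{3}$$

**Lemma 3 (Contraction is monotone).** *Let $f\,a$ be a redex, and let $\leadsto$ be any of $\to_d$, $\rhd$ and $\hookrightarrow_d$.*

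1. *If $f\leadsto f'$, then $f'$ is an $\mathbf m$-abstraction of the same degree, and $f\bullet a\leadsto f'\bullet a$.*
2. *If $a\leadsto a'$, then $f\bullet a\leadsto^+ f\bullet a'$.*

*Proof.* A step from $f=(\lambda x.\,b)\mathtt L$ either rewrites $b$, or rewrites, deletes or inserts an entry of $\mathtt L$. The same change can be made in $b[x:=a]\{a\}\mathtt L$, using stability under substitution in the case of $b$. For item 2, rewrite the copies of $a$ one by one. There is at least one copy, the memorized one. ∎

The next lemma is Turing's observation, in the form that we need.

**Lemma 4 (No creation).** *Let $1\le d\le j$.*

1. *If the type of $x$ has height less than $j$, then $f\,a$ is a $j$-redex if and only if $(f\,a)[x:=s]$ is.*
2. *If $f\to_d f'$ or $f\rhd f'$, then $f\,a$ is a $j$-redex if and only if $f'\,a$ is.*
3. *If $t\to_d u$ and $t$ contains no $j$-redex, then neither does $u$.*

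*Proof.* In items 1 and 2 we may assume that the type of $f$ has height $j$, since otherwise neither application is a $j$-redex. The core of $f$ is then neither $x$ nor a $d$-redex, because these have types of smaller height. So the substitution, or the step, leaves the top constructor of the core unchanged.

For item 3, let $(\lambda x.\,b)\mathtt L\,a$ be the contracted redex, and consider an application in $u$. If it is not within the contractum, it comes from an application in $t$ whose function part is unchanged or has made one $d$-step. If it is within the contractum, it lies in $\mathtt L$ or in a copy of $a$, or it is $g[x:=a]$ for an application $g$ in $b$. By the hypothesis and items 1 and 2, it is not a $j$-redex. ∎

**Simplification.** The operation $\mathtt S_j$ contracts all the $j$-redexes of a term at once.

**Definition 5 (Simplification).** For $j\ge1$, let
$$\mathtt S_j(x)=x,\qquad \mathtt S_j(\lambda x.\,t)=\lambda x.\,\mathtt S_j(t),\qquad \mathtt S_j(t\{s\})=\mathtt S_j(t)\{\mathtt S_j(s)\},$$
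$$\mathtt S_j(f\,a)=\begin{cases}\mathtt S_j(f)\bullet\mathtt S_j(a)&\text{if } f\,a \text{ is a } j\text{-redex},\\ \mathtt S_j(f)\;\mathtt S_j(a)&\text{otherwise.}\end{cases}$$

The clause for $j$-redexes makes sense because, inductively, $\mathtt S_j$ preserves types and sends $\mathbf m$-abstractions to $\mathbf m$-abstractions. In the next two proofs we abbreviate $\mathtt S_j(t)$ to $t^\circ$, and we apply this notation to memories entry by entry.

**Lemma 6.**

1. *$t\to_j^*\mathtt S_j(t)$. In particular, $\mathtt S_j(t)=t$ if $t$ contains no $j$-redex.*
2. *If the type of $x$ has height less than $j$, then $\mathtt S_j(t[x:=s])=\mathtt S_j(t)[x:=\mathtt S_j(s)]$.*

*Proof.* Both items are by induction on $t$. In item 1, the only case that is not immediate is that of a $j$-redex, where $f\,a\to_j^*f^\circ a^\circ\to_j f^\circ\bullet a^\circ$.

In item 2, write $\sigma$ for $[x:=s]$ and $\tau$ for $[x:=s^\circ]$. Variables, abstractions and wrappers are immediate. If $t=f\,a$, then by Lemma 4(1) either both or neither of $t$ and $t\sigma$ are $j$-redexes. If neither is, the induction hypothesis (IH) concludes directly. If both are, the IH and (3) give
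$$(t\sigma)^\circ=(f\sigma)^\circ\bullet(a\sigma)^\circ=(f^\circ\tau)\bullet(a^\circ\tau)=(f^\circ\bullet a^\circ)\tau=t^\circ\tau. \qquad ∎$$

**Proposition 7 (Simplification of a step).**

1. *If $t\to_j u$, then $\mathtt S_j(t)=\mathtt S_j(u)$.*
2. *If $t\to_d u$ with $d<j$, then $\mathtt S_j(t)\to_d^+\mathtt S_j(u)$.*
3. *If $t\rhd u$, then $\mathtt S_j(t)\rhd^+\mathtt S_j(u)$.*

*Proof.* By induction on $t$. Suppose first that the step is at the root. In item 3 we have $t=u\{r\}$, so $t^\circ=u^\circ\{r^\circ\}\rhd u^\circ$. In items 1 and 2 we have $t=f\,a$ and $u=f\bullet a$, with $f=(\lambda x.\,b)\mathtt L$ of degree $d\le j$. The type of $x$ has height less than $j$, so Lemma 6(2) gives
$$u^\circ=b^\circ[x:=a^\circ]\{a^\circ\}\mathtt L^\circ=f^\circ\bullet a^\circ .$$
If $d=j$, this term is $t^\circ$. If $d<j$, then $t^\circ=f^\circ a^\circ\to_d u^\circ$.

Otherwise the step lies in an immediate subterm of $t$, to which the IH applies. By Lemma 4(2), either both or neither of $t$ and $u$ are $j$-redexes. If neither is, $\mathtt S_j$ commutes with their common top constructor, and we conclude by closure under contexts. If both are, write $t=f\,a$ and $u=f'\,a'$, so that $t^\circ=f^\circ\bullet a^\circ$ and $u^\circ=(f')^\circ\bullet(a')^\circ$. Item 1 is then immediate from the IH, and items 2 and 3 follow from the IH by repeated use of Lemma 3. ∎

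## 3 The $\mathcal W$-measure

Here we **recall the $\mathcal W$-measure** and **prove the first half of the main theorem**. Simplifying from the highest degree downwards turns the first step of (2) into an equality, while the forgetful step survives.

**Definition 8 (The $\mathcal W$-measure).** For a λ-term $M$ with $\mathsf{maxdeg}(M)=D$, let
$$\mathcal W(M):=\mathsf w\big(\mathtt S_1(\mathtt S_2(\cdots\mathtt S_D(M)\cdots))\big).$$

By Lemma 6(1), any larger $D$ gives the same value.

**Theorem 9.** *If $M\to_\beta N$, then $\mathcal W(M)>\mathcal W(N)$.*

*Proof.* Take $M\to_d s\rhd N$ as in (2). Let $D$ bound the degrees of the redexes of $M$ and $N$, and let $\mathtt S=\mathtt S_1\circ\dots\circ\mathtt S_D$. By Proposition 7, the maps $\mathtt S_D,\dots,\mathtt S_{d+1}$ preserve $\to_d^+$, and $\mathtt S_d$ turns it into equality. Hence $\mathtt S(M)=\mathtt S(s)$. By the same proposition every $\mathtt S_j$ preserves $\rhd^+$, so $\mathtt S(s)\rhd^+\mathtt S(N)$. Each forgetful step removes at least one wrapper, and therefore $\mathsf w(\mathtt S(M))>\mathsf w(\mathtt S(N))$. ∎

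## 4 Reduction by degrees

The second measure ranges over all the $d$-sequences from a term. In this section we show that there are **finitely many** of them (Lemma 10), and that **padding loses none** of them (Proposition 12).

**Lemma 10.** *If $t\to_d^*v$, then $v\to_d^*\mathtt S_d(t)$. There are only finitely many $d$-sequences from $t$.*

*Proof.* By Lemma 6(1) and Proposition 7(1), $v\to_d^*\mathtt S_d(v)=\mathtt S_d(t)$. A $d$-step adds a wrapper and erases none, so the length of a sequence $t\to_d^*v$ is at most $\mathsf w(v)\le\mathsf w(\mathtt S_d(t))$. Since each term has finitely many redex occurrences, the second claim follows. ∎

The following example shows why (P2) leaves $r$ arbitrary.

**Example 11.** Let $0$ be a base type, $I=\lambda z^0.\,z$ and $f=\lambda x^{0\to0}.\,x\,y$. Consider the step $a=\lambda z^0.\,I\,z\to_1\lambda z^0.\,z\{z\}=a'$. Then $f\,a\to_1f\,a'$, but it takes two steps to go from the contractum $(a\,y)\{a\}$ to the contractum $(a'\,y)\{a'\}$. Reducing only the memorized copy takes one step and gives $(a\,y)\{a'\}$. This term is not the contractum of $f\,a'$, yet we still have $f\,a'\hookrightarrow_1(a\,y)\{a'\}$.

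**Proposition 12 (Simulation).** *Let $d\ge1$ and $t\hookrightarrow_d^*u$. There is an injection from the $d$-steps from $t$ to the $d$-steps from $u$ that sends each step $t\to_d t'$ to a step $u\to_d u'$ with $t'\hookrightarrow_d^*u'$. The same holds for $d$-sequences in place of $d$-steps.*

*Proof.* Call such an injection on steps a *matching*. Identities are matchings, and so are composites of matchings. It therefore suffices to treat a single padding step $t\hookrightarrow_d u$, which we do by induction on $t$.

- **Rule (P1) at the root.** Then $u=t\{r\}$. Send $t\to_d t'$ to $t\{r\}\to_d t'\{r\}$. The targets are related by (P1).

- **Rule (P2) at the root.** Then $t=(\lambda x.\,b)\mathtt L\,a$ and $u=b[x:=r]\{a\}\mathtt L$. The redex $t$ has degree greater than $d$, so each $d$-redex of $t$ lies in $b$, in $\mathtt L$, or in $a$. Send it to the $d$-redex at the same position of $b[x:=r]$, of $\mathtt L$, or of the memorized $a$, respectively. This map is injective. The two targets have the forms $(\lambda x.\,b')\mathtt L'\,a'$ and $b'[x:=r]\{a'\}\mathtt L'$, so they are related by (P2).

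- **A step $c\hookrightarrow_d c'$ in an immediate subterm of $t$.** Send the $d$-steps inside $c$ to $d$-steps inside $c'$ by the IH. Send those inside the other immediate subterm, if there is one, to the same steps in $u$. In both cases the targets are related, by closure under contexts. Finally, if $t=f\,a$ is itself a $d$-redex, Lemma 3 shows that $u=f'\,a'$ is a $d$-redex and that $f\bullet a\hookrightarrow_d^+f'\bullet a'$. Send the root step to the root step. These three families of steps have disjoint images.

For sequences, fix a matching for every pair of terms related by $\hookrightarrow_d^*$, and translate one step at a time. The translation preserves length. Two distinct sequences of equal length have a first step at which they differ. The same matching is applied to both at that point, so their translations differ too. ∎

## 5 The $\mathcal T^{\mathbf m}$-measure

We now **recall the $\mathcal T^{\mathbf m}$-measure** (Definition 13) and **prove the second half of the main theorem** (Theorem 16).

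All multisets are finite. We write $+$ for their sum, $k\otimes\mathfrak m$ for the sum of $k$ copies of $\mathfrak m$, and $[\,g(x)\parallel x\in X\,]$ for the multiset with one entry $g(x)$ for each $x\in X$. Over a strictly ordered set, $\mathfrak m\succ\mathfrak n$ means that $\mathfrak n$ is obtained from $\mathfrak m$ by one or more replacements of an entry by zero or more smaller entries. If the underlying order is well founded, then $\succ$ is a well-founded strict order [3]. Its reflexive closure $\succeq$ is compatible with sums. We use two immediate consequences of the definition.

- **Injection.** If an injection sends each entry of $\mathfrak n$ to a greater or equal entry of $\mathfrak m$, then $\mathfrak m\succeq\mathfrak n$. If it also misses some entry of $\mathfrak m$, then $\mathfrak m\succ\mathfrak n$.
- **Domination.** If some entry of $\mathfrak m$ is greater than every entry of $\mathfrak n$, then $\mathfrak m\succ\mathfrak n$.

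**Definition of the measure.** Let $\mathbb T_d$, for $d\ge0$, be the set of multisets of pairs $(i,\mathfrak r)$ with $1\le i\le d$ and $\mathfrak r\in\mathbb R_i$. Let $\mathbb R_d$, for $d\ge1$, be the set of multisets over $\mathbb T_{d-1}$. Pairs are ordered lexicographically and multisets by $\succ$. Each $\mathbb T_d$ is well founded and is a downward closed subset of $\mathbb T_{d+1}$. Hence their union, in which the measure takes its values, is well founded.

**Definition 13 (The $\mathcal T^{\mathbf m}$-measure).** By recursion on $d$, define $\mathcal T_{\le d}(t)\in\mathbb T_d$ and, for $d\ge1$, $\mathcal R_d(t)\in\mathbb R_d$:
$$\begin{aligned}
\mathcal T_{\le d}(t)&:=[\,(i,\mathcal R_i(t))\parallel R\text{ is a redex occurrence in } t \text{ of degree } i\le d\,],\\
\mathcal R_d(t)&:=[\,\mathcal T_{\le d-1}(v)\parallel \rho\text{ is a } d\text{-sequence } t\to_d^*v\,].
\end{aligned}$$
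For a λ-term $M$ with $\mathsf{maxdeg}(M)=D$, let $\mathcal T^{\mathbf m}(M):=\mathcal T_{\le D}(M)$.

These multisets are finite by Lemma 10, and again any larger $D$ gives the same value. Let $n_d(t)$ be the number of $d$-redex occurrences in $t$. Then $\mathcal T_{\le0}(t)$ is empty, and for $d\geq 1$
$$\mathcal T_{\le d}(t)=\mathcal T_{\le d-1}(t)+n_d(t)\otimes[(d,\mathcal R_d(t))]. \tag{4}$$

**The measure is decreasing.** The theorem follows from two facts: padding cannot lower the measure, and reduction does lower it.

**Proposition 14 (Pad/increase).** *If $t\hookrightarrow_d^*u$, then $\mathcal T_{\le d}(t)\preceq\mathcal T_{\le d}(u)$.*

*Proof.* By induction on $d$, the case $d=0$ being trivial. Let $d\ge1$. By (1) and the IH, $t'\hookrightarrow_d^*u'$ implies $\mathcal T_{\le d-1}(t')\preceq\mathcal T_{\le d-1}(u')$ for all terms $t'$ and $u'$. In particular $\mathcal T_{\le d-1}(t)\preceq\mathcal T_{\le d-1}(u)$, and the injection on sequences of Proposition 12 gives $\mathcal R_d(t)\preceq\mathcal R_d(u)$. The injection on steps gives $n_d(t)\le n_d(u)$. We conclude by (4). ∎

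**Proposition 15 (Reduce/decrease).** *If $t\to_d u$ and $d\le j$, then $\mathcal T_{\le j}(t)\succ\mathcal T_{\le j}(u)$.*

*Proof.* Fix $d$ and proceed by induction on $j\ge d$, for all $t$ and $u$ at once. If $n_j(t)=0$, then $j>d$, and $n_j(u)=0$ by Lemma 4(3). By (4), the claim is then the IH.

Suppose that $n_j(t)>0$. It suffices to prove $\mathcal R_j(t)\succ\mathcal R_j(u)$, because the entry $(j,\mathcal R_j(t))$ of $\mathcal T_{\le j}(t)$ then dominates $\mathcal T_{\le j}(u)$. There are two cases.

- **Case $j=d$.** Prefixing the step $t\to_d u$ injects the $d$-sequences from $u$ into those from $t$. This injection preserves targets and misses the empty sequence, so $\mathcal R_j(t)\succ\mathcal R_j(u)$.

- **Case $j>d$.** Consider any entry $\mathcal T_{\le j-1}(v)$ of $\mathcal R_j(u)$, where $u\to_j^*v$. Proposition 7(2) gives $\mathtt S_j(t)\to_d^+\mathtt S_j(u)$, while Lemma 10 and (1) give $v\hookrightarrow_{j-1}^*\mathtt S_j(u)$. Applying the IH to each step of the former and Proposition 14 to the latter, we obtain
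$$\mathcal T_{\le j-1}(\mathtt S_j(t))\;\succ\;\mathcal T_{\le j-1}(\mathtt S_j(u))\;\succeq\;\mathcal T_{\le j-1}(v).$$
The left-hand side is an entry of $\mathcal R_j(t)$ by Lemma 6(1), and it does not depend on $v$. So it dominates $\mathcal R_j(u)$. ∎

**Theorem 16.** *If $M\to_\beta N$, then $\mathcal T^{\mathbf m}(M)\succ\mathcal T^{\mathbf m}(N)$.*

*Proof.* Take $M\to_d s\rhd N$ as in (2), and let $D$ bound the degrees of the redexes of $M$ and $N$. Then $d\le D$, and $N\hookrightarrow_D s$ by (1). Propositions 15 and 14 give
$$\mathcal T^{\mathbf m}(M)=\mathcal T_{\le D}(M)\succ\mathcal T_{\le D}(s)\succeq\mathcal T_{\le D}(N)=\mathcal T^{\mathbf m}(N). \qquad ∎$$

## 6 Conclusion

Theorems 9 and 16 together prove the main theorem, for arbitrary β-steps between arbitrary simply typed terms. The measures are unchanged, and so is the cost of computing them. The table shows what has become of each part of the original proof.

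| In [1] | Here |
|---|---|
| Confluence, normalization by full simplification, commutation with forgetful reduction, and the lifting property | Proposition 7 |
| Injective projection of reduction sequences, and injective postponement of forgetful reduction | Proposition 12 |
| High/increase and forget/decrease, with four simultaneous statements each | Proposition 14 |
| Low/decrease, with five simultaneous statements | Proposition 15 |
| The auxiliary two-argument measure, its substitution lemmas, and the pointwise multiset order | Not needed |

Several ingredients besides the definitions are due to Barenbaum and Sottile [1]. These include the factorization (2), Lemma 6(1), and the plan of showing that steps of higher degree cannot lower the measure. The prefixing argument in Proposition 15 is theirs, and $\mathtt S_j(t)$ already serves as the witness in their lifting property. Restricted to rule (P1), Proposition 12 is their postponement of forgetful reduction. The closest later work that we know, by Barenbaum, Ronchi Della Rocca and Sottile [2], adapts $\mathcal W$ to idempotent intersection types. It too goes through normal forms and commutation with forgetful reduction.

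What appears to be new is rule (P2), which lets a single step-for-step simulation cover both forgetting and contraction at a higher degree. The other savings come from using Proposition 7 in place of confluence and normalization, and from using domination in place of an analysis of copies.

Memorizing arguments, and bounding the length of reductions by an increasing quantity, go back to Nederpelt [8] and Klop [6]. Lemma 10 is an instance of that argument, which is recalled in [1, Section 3]. Its application to $\to_d$ is also sketched in a comment in the arXiv source of [1].

Reasoning about complete developments by structural recursion follows Takahashi [10]. The proofs of Lemma 6 and Proposition 7 follow the pattern used to verify the Z-property of Dehornoy and van Oostrom [7, 9]. In our setting, the restriction on degrees turns the usual substitution lemma into an equality, and the memorized argument ensures that a step of lower degree never disappears.
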